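\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\sfH}{\mathsf H}
\newcommand{\fra}{\mathfrak a}
\newcommand{\sd}{\sigma_{\rm d}}
\newcommand{\sess}{\sigma_{\rm ess}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}

\title[The isoperimetric inequality for cones by averaging]
{The spectral isoperimetric inequality for cones by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Exner and Lotoreichik proved that, among cones of a given radius and a given
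length of the cross-section, the circular one maximizes the lowest eigenvalue of
the Schr\"odinger operator with an attractive $\delta$-interaction on the cone.
We give a short, self-contained proof. The trace of an optimal function is moved
from the circular cone to the other one, and its energy is averaged over the
starting point of the arc-length parametrization. One chain of inequalities then
covers finite cones, the critical coupling, and infinite cones. For infinite
cones it also shows that the inequality is strict.
\end{abstract}

\maketitle

\section{Introduction and results}

Since the work of Faber and Krahn, round shapes have been known to solve many
optimization problems for eigenvalues. For an attractive $\delta$-interaction on
a planar loop of prescribed length, Exner, Harrell and Loss~\cite{EHL} showed
that the circle has the highest ground-state energy. The analogous statement for
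closed surfaces of prescribed area is false~\cite{EF}. Cones form a class of
surfaces in which the round shape is nevertheless a global maximizer, as Exner
and Lotoreichik discovered in~\cite{EL}.

The purpose of this note is to simplify the proof of their result. The argument
in~\cite{EL} studies how the Birman--Schwinger operator depends on the spectral
parameter, down to the threshold. It proves that the principal eigenfunction of
this operator is unique and positive, and shows by a partial wave decomposition
that it is radial for the circular cone. A theorem on knot energies then settles
the case of finite cones, and infinite cones are reached by strong resolvent
convergence. We replace these steps by an average over one parameter.

Among later works, Ourmi\`eres-Bonafos and Pankrashkin~\cite{OP} found the
eigenvalue asymptotics for infinite cones with $C^4$ cross-sections. Parallel
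coordinates have given isoperimetric inequalities for Robin Laplacians on
cones~\cite{KL} and a second proof for planar loops~\cite{EL2}. We know of no
earlier alternative proof for $\delta$-interactions on cones.

\subsection{Cones}
By a \emph{loop} we mean a simple closed $C^2$-curve $\cT$ on the unit sphere
$\Sph\subset\R^3$. Let $L$ be its length, put $\T:=\R/L\mathbb Z$, and let
$\tau\colon\T\to\Sph$ parametrize $\cT$ by arc length. The cone of radius
$R\in(0,\infty]$ with cross-section $\cT$ is
\[
  \Sigma_R(\cT):=\{r\tau(s)\colon 0\le r<R,\ s\in\T\}.
\]
Since $\tau$ and $\dot\tau$ are orthonormal, its surface measure is
$\mathrm d\sigma=r\dd r\dd s$.

Throughout, $\cC\subset\Sph$ is a circle and $\cT$ is a non-circular loop of the
same length $L\in(0,2\pi]$. Their arc-length parametrizations are $\gamma$ and
$\tau$, and
\[
  \Gamma_R:=\Sigma_R(\cC),\qquad \Lambda_R:=\Sigma_R(\cT).
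\]
The letter $\Sigma$ stands for either of these cones.

\subsection{The Hamiltonian}
We write $\|\cdot\|$ for the norm of $L^2(\R^3)$ and $\|\cdot\|_\Sigma$ for that
of $L^2(\Sigma)$, and do not distinguish a function from its trace in the
notation. For $\alpha>0$, let $\sfH_{\alpha,\Sigma}$ be the self-adjoint operator
in $L^2(\R^3)$ generated by the closed semibounded form
\[
  \fra_{\alpha,\Sigma}[u]:=\|\nabla u\|^2-\alpha\|u\|_\Sigma^2,
  \qquad u\in H^1(\R^3);
\]
see~\cite{BEKS}. Its discrete spectrum, essential spectrum and lowest eigenvalue
are denoted by $\sd$, $\sess$ and $E_1$. The form is real, so it suffices to work
with real-valued functions $u$.

\subsection{Main results}
The first theorem is the result of~\cite{EL} on finite cones.

\begin{thm}\label{thm1}
Let $L\in(0,2\pi]$ and $R<\infty$. There is
$\alpha_{\rm cr}=\alpha_{\rm cr}(L,R)>0$ with the following properties.
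\begin{enumerate}
\item[(i)] $\sd(\sfH_{\alpha,\Gamma_R})\ne\varnothing$ if and only if
$\alpha>\alpha_{\rm cr}$.
\item[(ii)] $\sd(\sfH_{\alpha,\Lambda_R})\ne\varnothing$ for all
$\alpha\ge\alpha_{\rm cr}$, and for all $\alpha>\alpha_{\rm cr}$
\[
  E_1(\sfH_{\alpha,\Lambda_R})<E_1(\sfH_{\alpha,\Gamma_R}).
\]
\end{enumerate}
\end{thm}

The idea is that a non-negative density on $\Gamma_R$ can be placed on
$\Lambda_R$ in many ways, one for each choice of the starting point on $\cT$. All
of them preserve the $L^2$-norm, and on average they strictly increase the
potential-theoretic energy. This holds for every non-zero density of this kind,
so no symmetry or uniqueness of the optimal one is needed. Neither is finiteness
of $R$, which leads to the second theorem.

\begin{thm}\label{thm2}
Let $L\in(0,2\pi)$ and $\alpha>0$. Then the following hold.
\begin{enumerate}
\item[(i)] $\sd(\sfH_{\alpha,\Lambda_\infty})\ne\varnothing$.
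\item[(ii)] $E_1(\sfH_{\alpha,\Lambda_\infty})
<E_1(\sfH_{\alpha,\Gamma_\infty})<-\alpha^2/4$.
\end{enumerate}
\end{thm}

In~\cite{EL} the two eigenvalues are compared with the sign $\le$, because
strictness is lost in the limit $R\to\infty$.

Several ingredients are borrowed. The geometric input is, as in~\cite{EL}, the
mean-square chord inequality of L\"uk\H{o}~\cite{Lu}. Its Fourier proof and its
combination with Jensen's inequality are taken from~\cite{ACFGH,EHL}.
Transplanting a density rather than a wave function is the method
of~\cite{EHL,EL}, and the duality in Lemma~\ref{lem:energy} is the variational
content of the Birman--Schwinger principle used there.
Lotoreichik~\cite{Lo} transplanted a positive, otherwise unknown, trace between
open arcs, where chords can be compared pointwise. Averaging trial functions over
a symmetry group is a familiar device elsewhere; see, e.g.,~\cite{LS}. The
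contribution of this note is to apply such an average to the transplanted
density, in Proposition~\ref{prop:main}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} sets up the variational problem and proves two short
lemmas, one on energies and one on chords. Section~\ref{sec:proofs} contains the
averaging argument and the proofs of both theorems. The basic spectral facts that
are quoted from the literature in~\cite{EL} are proved in the appendix, so that
the note depends only on textbook material.

\section{Preliminaries}\label{sec:prelim}

\subsection{The trace constant}
Let $\kappa\ge0$, where $\kappa=0$ is allowed only if $R<\infty$. Let
$\cH_\kappa$ be the completion of $C_0^\infty(\R^3)$ in the norm
\[
  \|u\|_\kappa^2:=\|\nabla u\|^2+\kappa^2\|u\|^2 .
\]
Thus $\cH_\kappa=H^1(\R^3)$ for $\kappa>0$, and
$\cH_0=\{u\in L^6(\R^3)\colon\nabla u\in L^2\}$ by Sobolev's inequality.

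The following facts are known~\cite{BEL,BEKS,BP}, and are proved again in the
appendix.

\begin{prop}\label{prop:basic}
The trace map $\cH_\kappa\to L^2(\Sigma)$ is bounded. Moreover:
\begin{enumerate}
\item[(i)] If $R<\infty$, it is compact and
$\sess(\sfH_{\alpha,\Sigma})=[0,\infty)$.
\item[(ii)] If $R=\infty$, then $\inf\sess(\sfH_{\alpha,\Sigma})\ge-\alpha^2/4$.
\item[(iii)] If $L<2\pi$, then
$\inf\sigma(\sfH_{\alpha,\Gamma_\infty})<-\alpha^2/4$.
\end{enumerate}
\end{prop}

We shall compare the best constants in the trace inequality,
\begin{equation}\label{eq:m}
  m_\Sigma(\kappa):=\sup_{\|u\|_\kappa=1}\|u\|_\Sigma^2\in(0,\infty).
\end{equation}
Since $\fra_{\alpha,\Sigma}[u]+\kappa^2\|u\|^2=\|u\|_\kappa^2-\alpha\|u\|_\Sigma^2$
and $C_0^\infty(\R^3)$ is dense in both $H^1(\R^3)$ and $\cH_\kappa$, the
variational principle gives
\begin{equation}\label{eq:var}
  \inf\sigma(\sfH_{\alpha,\Sigma})<-\kappa^2
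  \quad\Longleftrightarrow\quad \alpha\, m_\Sigma(\kappa)>1 .
\end{equation}

\subsection{Energy of a measure}
Let $p_t(x):=(4\pi t)^{-3/2}e^{-|x|^2/4t}$ be the heat kernel. The \emph{energy}
of a non-negative measure $\mu$ on $\R^3$ is
\[
  \cE_\kappa(\mu):=\int_0^\infty e^{-\kappa^2t}
  \iint p_t(x-y)\dd\mu(x)\dd\mu(y)\dd t .
\]
Its dual description is classical in potential theory; cf.~\cite{La}.

\begin{lem}\label{lem:energy}
Let $\mu=\psi\,\sigma$ with $0\le\psi\in L^2(\Sigma)$. Then
\[
  \cE_\kappa(\mu)=\sup_{\|u\|_\kappa=1}\Big(\int u\dd\mu\Big)^2
  \le m_\Sigma(\kappa)\,\|\psi\|_\Sigma^2 .
\]
\end{lem}

\begin{proof}
The inequality is that of Cauchy and Schwarz. Hence $u\mapsto\int u\dd\mu$ is
represented by some $v\in\cH_\kappa$. The supremum equals $\|v\|_\kappa^2$, and
$\mu=(-\Delta+\kappa^2)v$ as tempered distributions. The unitary Fourier
transform maps $\cH_\kappa$ isometrically into
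$L^2(\R^3;(|k|^2+\kappa^2)\dd k)$. This includes $\kappa=0$, because $|k|^{-2}$
is locally integrable in $\R^3$. So $\hat\mu=(|k|^2+\kappa^2)\hat v$ is a
function, and by Plancherel's theorem
\[
  \|v\|_\kappa^2=\int\frac{|\hat\mu(k)|^2}{|k|^2+\kappa^2}\dd k
  =\int_0^\infty e^{-\kappa^2t}\,\|p_{t/2}*\mu\|^2\dd t .
\]
By Tonelli's theorem and $p_{t/2}*p_{t/2}=p_t$, the right-hand side is
$\cE_\kappa(\mu)$.
\end{proof}

\subsection{Chords of loops}

\begin{lem}\label{lem:chord}
For all $a>0$ and all distinct $s,s'\in\T$,
\[
  \frac1L\int_\T e^{-a|\tau(s+h)-\tau(s'+h)|^2}\dd h
  >e^{-a|\gamma(s)-\gamma(s')|^2}.
\]
\end{lem}

\begin{proof}
Let $b:=L/2\pi$ be the Euclidean radius of $\cC$, and expand
$\tau(s)=\sum_{n\in\mathbb Z}c_ne^{ins/b}$ with $c_n\in\mathbb C^3$. From
$|\dot\tau|=1$ we get $\sum n^2|c_n|^2=b^2$. Some $c_n$ with $|n|\ge2$ is
non-zero, since otherwise $\cT$ would lie in a plane and be a circle. Put
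$\theta:=(s-s')/2b$. Then $\sin\theta\ne0$, and so
$|\sin n\theta|<|n\sin\theta|$ for $|n|\ge2$, by induction on $|n|$. Parseval's
identity yields
\begin{align*}
  \frac1L\int_\T|\tau(s+h)-\tau(s'+h)|^2\dd h
  &=4\sum_{n}|c_n|^2\sin^2n\theta\\
  &<4b^2\sin^2\theta=|\gamma(s)-\gamma(s')|^2 .
\end{align*}
Now apply Jensen's inequality to the convex, strictly decreasing function
$x\mapsto e^{-ax}$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The averaging argument}

\begin{prop}\label{prop:main}
Let $L\in(0,2\pi]$ and $R\in(0,\infty]$, and write $\Gamma=\Gamma_R$,
$\Lambda=\Lambda_R$.
\begin{enumerate}
\item[(i)] If the supremum defining $m_\Gamma(\kappa)$ is attained, then
$m_\Lambda(\kappa)>m_\Gamma(\kappa)$.
\item[(ii)] If $\inf\sigma(\sfH_{\alpha,\Gamma})$ is a negative eigenvalue, then
$\inf\sigma(\sfH_{\alpha,\Lambda})<\inf\sigma(\sfH_{\alpha,\Gamma})$.
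\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $u$ be a maximizer in~\eqref{eq:m} for $\Gamma$. Passing to $|u|$, we may
assume that $u\ge0$. Consider the non-zero measure
$\mathrm d\nu:=u(r\gamma(s))\,r\dd r\dd s$ on $(0,R)\times\T$. Let $\mu$ and
$\mu_h$, $h\in\T$, be its images under the maps
\[
  (r,s)\mapsto r\gamma(s)\in\Gamma
  \qquad\text{and}\qquad
  (r,s)\mapsto r\tau(s+h)\in\Lambda .
\]
Both maps carry $r\dd r\dd s$ to the surface measure. Hence the densities of
$\mu$ and of every $\mu_h$ have squared $L^2$-norm
$\|u\|_\Gamma^2=m_\Gamma(\kappa)$.

For unit vectors $\omega,\omega'$ one has
$|r\omega-r'\omega'|^2=(r-r')^2+rr'|\omega-\omega'|^2$. Lemma~\ref{lem:chord}
with $a=rr'/4t$ therefore gives
\[
  \frac1L\int_\T p_t\big(r\tau(s+h)-r'\tau(s'+h)\big)\dd h
  >p_t\big(r\gamma(s)-r'\gamma(s')\big)
\]
whenever $r,r',t>0$ and $s\ne s'$. Integrate this against
$e^{-\kappa^2t}\dd t\dd\nu(r,s)\dd\nu(r',s')$. The inequality stays strict,
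because the right-hand side has the finite integral $\cE_\kappa(\mu)$. Using
Lemma~\ref{lem:energy} once on each cone, we obtain
\[
  m_\Gamma(\kappa)^2=\Big(\int u\dd\mu\Big)^2\le\cE_\kappa(\mu)
  <\frac1L\int_\T\cE_\kappa(\mu_h)\dd h
  \le m_\Lambda(\kappa)\,m_\Gamma(\kappa).
\]

(ii) Write the eigenvalue as $-\kappa^2$ with $\kappa>0$. Then
$\alpha m_\Gamma(\kappa)\le1$ by~\eqref{eq:var}, while an eigenfunction $u$
satisfies $\alpha\|u\|_\Gamma^2=\|u\|_\kappa^2$. Thus
$m_\Gamma(\kappa)=1/\alpha$, and this supremum is attained. By~(i) we have
$\alpha m_\Lambda(\kappa)>1$, and~\eqref{eq:var} gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}
Put $\alpha_{\rm cr}:=1/m_{\Gamma_R}(0)$. This number depends only on $L$ and
$R$, since circles of equal length on $\Sph$ are congruent. By
Proposition~\ref{prop:basic}\,(i) and~\eqref{eq:var}, the discrete spectrum of
$\sfH_{\alpha,\Sigma}$ is non-empty exactly when $\alpha m_\Sigma(0)>1$. This
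proves~(i).

The trace map $\cH_0\to L^2(\Gamma_R)$ is compact, so it attains its norm. By
Proposition~\ref{prop:main}\,(i), every $\alpha\ge\alpha_{\rm cr}$ satisfies
$\alpha m_{\Lambda_R}(0)>\alpha m_{\Gamma_R}(0)\ge1$, whence
$\sd(\sfH_{\alpha,\Lambda_R})\ne\varnothing$. For $\alpha>\alpha_{\rm cr}$, the
eigenvalue inequality is Proposition~\ref{prop:main}\,(ii). \qed

\subsection{Proof of Theorem~\ref{thm2}}
By Proposition~\ref{prop:basic}\,(ii) and~(iii), the bottom of the spectrum of
$\sfH_{\alpha,\Gamma_\infty}$ is an eigenvalue below $-\alpha^2/4$.
Proposition~\ref{prop:main}\,(ii) gives
\[
  \inf\sigma(\sfH_{\alpha,\Lambda_\infty})<E_1(\sfH_{\alpha,\Gamma_\infty})
  <-\alpha^2/4\le\inf\sess(\sfH_{\alpha,\Lambda_\infty}).
\]
The left-hand side is thus a discrete eigenvalue, and both claims follow. \qed

\appendix
\section{Proof of Proposition~\ref{prop:basic}}

Everything except~(iii) follows from the usual vector-field proof of the trace
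theorem. For~(iii) we use a variant of the trial functions
of~\cite[Sec.~3]{BEL}.

\subsection*{The trace inequality}
Let $\Sigma$ be an infinite cone whose cross-section, circular or not, is
parametrized by $\tau$. The unit normal $\tau\times\dot\tau$ is of class $C^1$.
Using a tubular neighbourhood and a cut-off, extend it to a $C^1$-map
$N\colon\Sph\to\R^3$ with $|N|\le1$, and set $N(x):=N(x/|x|)$ for $x\ne0$. Then
$|\dv N(x)|\le2c/|x|$ for some $c>0$. By the Jordan curve theorem,
$\R^3\setminus\Sigma$ consists of two open cones $\Omega_\pm$. Label them so that
$N$ points out of $\Omega_+$. For $u\in C_0^\infty(\R^3\setminus\{0\})$, the
divergence theorem gives
\begin{equation}\label{eq:trace}
\begin{split}
  \|u\|_\Sigma^2
  &=\frac12\int_{\Omega_+}\dv(u^2N)\dd x-\frac12\int_{\Omega_-}\dv(u^2N)\dd x\\
  &\le\|u\|\,\|\nabla u\|+c\int\frac{u^2}{|x|}\dd x
  \le(1+2c)\|u\|\,\|\nabla u\| ,
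\end{split}
\end{equation}
where the last step uses Hardy's inequality $\|u/|x|\|\le2\|\nabla u\|$. By
density, these bounds extend to $H^1(\R^3)$. They show that the trace is bounded
for $\kappa>0$, and also that $\fra_{\alpha,\Sigma}$ is closed and semibounded,
for every radius.

\subsection*{Proof of (i)}
Choose $\chi\in C_0^\infty(\R^3)$ equal to $1$ near the finite cone. For every
$\kappa\ge0$, the map $u\mapsto\chi u$ is bounded from $\cH_\kappa$ to
$H^1(\R^3)$, and it is compact into $L^2(\R^3)$ by Rellich's theorem.
Applying~\eqref{eq:trace} to $\chi u$ shows that the trace is compact. Thus
$\sfH_{\alpha,\Sigma}$ is a form-compact perturbation of $-\Delta$, and its
essential spectrum is $[0,\infty)$ by Weyl's theorem.

\subsection*{Proof of (ii)}
For $\varepsilon\in(0,1)$, the first bound in~\eqref{eq:trace} and Young's
inequality give
\[
  \fra_{\alpha,\Sigma}[u]\ge\varepsilon\|\nabla u\|^2
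  -c\alpha\int\frac{u^2}{|x|}\dd x-\frac{\alpha^2}{4(1-\varepsilon)}\|u\|^2 .
\]
The Coulomb operator $-\varepsilon\Delta-c\alpha/|x|$ has essential spectrum
$[0,\infty)$. By the min-max principle,
$\inf\sess(\sfH_{\alpha,\Sigma})\ge-\alpha^2/(4(1-\varepsilon))$. Let
$\varepsilon\to0$.

\subsection*{Proof of (iii)}
Let $\varrho$ be the distance from the axis of $\Gamma_\infty$, and put
$b:=L/2\pi<1$, $b':=\sqrt{1-b^2}$. In a meridian half-plane choose Cartesian
coordinates $(\xi,\eta)$ in which the cone is the ray $\{\xi>0,\ \eta=0\}$ and
$\varrho=b\xi+b'\eta$. Let $w$ be a Lipschitz function with compact support in
$\{\varrho>0\}$. For the axially symmetric function $u:=w/\sqrt{2\pi\varrho}$, an
integration by parts in $\varrho$ shows that
$\fra_{\alpha,\Gamma_\infty}[u]+\frac{\alpha^2}4\|u\|^2$ equals
\[
  Q[w]:=\iint\Big(|\nabla w|^2+\frac{\alpha^2}{4}w^2-\frac{w^2}{4\varrho^2}\Big)
  \dd\xi\dd\eta-\alpha\int w(\xi,0)^2\dd\xi .
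\]
It suffices to find $w$ with $Q[w]<0$. The constant $1/4$ in Hardy's inequality
on the half-line is sharp and $b<1$, so some $f\in C_0^\infty(0,\infty)$ satisfies
\[
  \int f^2\dd\xi=1,\qquad
  I:=\int\Big(f'(\xi)^2-\frac{f(\xi)^2}{4b^2\xi^2}\Big)\dd\xi<0 .
\]
Put $\delta_n:=e^{-\alpha\sqrt n/2}$ and
$g_n(\eta):=(e^{-\alpha|\eta|/2}-\delta_n)_+$. Then $g_n$ is supported in
$|\eta|\le\sqrt n$, $\int g_n^2\dd\eta\to2/\alpha$, and
\[
  \int\Big((g_n')^2+\frac{\alpha^2}{4}g_n^2\Big)\dd\eta-\alpha g_n(0)^2
  \le\alpha-\alpha(1-\delta_n)^2\le2\alpha\delta_n .
\]
For large $n$, the function $w_n:=\sqrt n\,f(\xi/n)\,g_n(\eta)$ is supported in
$\{\varrho>0\}$. Rescaling $\xi$, we find
\[
  Q[w_n]\le2\alpha n^2\delta_n
  +\iint\Big(f'(\xi)^2-\frac{f(\xi)^2}{4(b\xi+b'\eta/n)^2}\Big)
  g_n(\eta)^2\dd\xi\dd\eta .
\]
The right-hand side tends to $2I/\alpha<0$ as $n\to\infty$. \qed

\begin{thebibliography}{99}

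\bibitem{ACFGH}
A.~Abrams, J.~Cantarella, J.~H.~G.~Fu, M.~Ghomi, and R.~Howard,
Circles minimize most knot energies,
\emph{Topology} \textbf{42} (2003), 381--394.

\bibitem{BEL}
J.~Behrndt, P.~Exner, and V.~Lotoreichik,
Schr\"odinger operators with $\delta$-interactions supported on conical surfaces,
\emph{J. Phys. A} \textbf{47} (2014), 355202.

\bibitem{BEKS}
J.~F.~Brasche, P.~Exner, Yu.~A.~Kuperin, and P.~\v{S}eba,
Schr\"odinger operators with singular interactions,
\emph{J. Math. Anal. Appl.} \textbf{184} (1994), 112--139.

\bibitem{BP}
V.~Bruneau and N.~Popoff,
On the negative spectrum of the Robin Laplacian in corner domains,
\emph{Anal. PDE} \textbf{9} (2016), 1259--1283.

\bibitem{EF}
P.~Exner and M.~Fraas,
On geometric perturbations of critical Schr\"odinger operators with a surface
interaction, \emph{J. Math. Phys.} \textbf{50} (2009), 112101.

\bibitem{EHL}
P.~Exner, E.~M.~Harrell, and M.~Loss,
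Inequalities for means of chords, with application to isoperimetric problems,
\emph{Lett. Math. Phys.} \textbf{75} (2006), 225--233.

\bibitem{EL}
P.~Exner and V.~Lotoreichik,
A spectral isoperimetric inequality for cones,
\emph{Lett. Math. Phys.} \textbf{107} (2017), 717--732; arXiv:1512.01970.

\bibitem{EL2}
P.~Exner and V.~Lotoreichik,
Optimization of the lowest eigenvalue of a soft quantum ring,
arXiv:2011.02257.

\bibitem{KL}
M.~Khalile and V.~Lotoreichik,
Spectral isoperimetric inequalities for Robin Laplacians on 2-manifolds and
unbounded cones, \emph{J. Spectr. Theory} \textbf{12} (2022), 683--706.

\bibitem{La}
N.~S.~Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.

\bibitem{LS}
R.~S.~Laugesen and B.~A.~Siudeja,
Sums of Laplace eigenvalues: rotations and tight frames in higher dimensions,
arXiv:1101.0263.

\bibitem{Lo}
V.~Lotoreichik,
Spectral isoperimetric inequalities for singular interactions on open arcs,
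arXiv:1609.07598.

\bibitem{Lu}
G.~L\"uk\H{o},
On the mean length of the chords of a closed curve,
\emph{Israel J. Math.} \textbf{4} (1966), 23--32.

\bibitem{OP}
T.~Ourmi\`eres-Bonafos and K.~Pankrashkin,
Discrete spectrum of interactions concentrated near conical surfaces,
arXiv:1612.01798.

\end{thebibliography}

\end{document}
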